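\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{defin}{Definition}
\newcommand{\Ric}{\mathrm{Ric}\,}
\newcommand{\ddb}{i\partial\overline{\partial}}
\newcommand{\CP}{\mathbb{C}\mathbb{P}}

\begin{document}

\title{Pseudo-K\"ahler--Einstein metrics on toric bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a necessary and sufficient condition for the existence of a pseudo-K\"ahler--Einstein
metric on a natural class of toric bundles over products of K\"ahler--Einstein manifolds of either
sign. No symmetry of the metric is assumed. As a consequence, Matsushima's theorem fails in every
indefinite complex signature $(p,q)\neq(1,1)$: there are compact pseudo-K\"ahler--Einstein
manifolds with non-zero Einstein constant, holonomy $U(p,q)$ and a non-reductive group of
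automorphisms. We also determine all compact complex surfaces that carry a non-Einstein indefinite
K\"ahler--Ricci soliton.
\end{abstract}

\section{Introduction}

Indefinite K\"ahler metrics satisfying the Einstein equation appear as backgrounds for $N=2$
strings \cite{OV} and, much earlier, on the quotients of flag domains studied by Griffiths and
Schmid \cite{GS}. For definite metrics the existence problem is well understood. The theorems of
Aubin and Yau settle the cases $c_1<0$ and $c_1=0$. For $c_1>0$ there are obstructions, the oldest
being that the automorphism group must be reductive \cite{Mat} and that the Futaki invariant must
vanish \cite{Fut}. On toric Fano manifolds the second condition is also sufficient \cite{WZ}.

In the indefinite case the equation is ultrahyperbolic, and much less is known. Petean \cite{Pet}
used Seiberg--Witten theory to restrict the compact complex surfaces that can carry such a metric.
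When the Einstein constant is non-zero, his examples are the ruled surfaces of genus at least two
defined by polystable bundles. In higher dimensions, the compact examples with non-zero constant
that we know from the literature are locally products of definite metrics and homogeneous ones. A
more basic question is whether $c_1$ contains a non-degenerate $(1,1)$-form at all. It came up in
the work of Davidov, Grantcharov, Mushkarov and Yotov \cite[Remark 1]{DGMY}, who needed such a form
on a ruled surface in order to construct generalized pseudo-K\"ahler structures.

Here we answer both questions for toric bundles over products of K\"ahler--Einstein manifolds of
either sign, provided the Chern classes of the bundle are combinations of the first Chern classes
of the factors. Section 2 contains two general lemmas. In Section 3 we show that $c_1$ contains a
non-degenerate form exactly when the fibre is Fano and certain affine functions are positive on its
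polytope (Theorem \ref{nondeg}). In Section 4 we prove that there is then always a
pseudo-K\"ahler--Ricci soliton, and that there is an Einstein metric if and only if a weighted
barycentre vanishes (Theorem \ref{main}).

The existence part follows a route that is well known for definite metrics
\cite{KS,Koi,ACGT,PS,AJL}, and its analytic input is the theorem on weighted solitons of
\cite{BB,HL}. The converse needs a different argument. A non-degenerate form can neither be
averaged nor restricted to a submanifold without the risk of becoming degenerate, so one cannot
reduce to invariant metrics. We use instead the Andreotti--Grauert vanishing theorem for all
rational classes near $c_1$. This is in the spirit of the cohomological ampleness criterion of
\cite{HKP}.

The resulting manifolds differ from the definite ones in an essential way. In Section 5 we obtain,
in every indefinite signature other than $(1,1)$, Einstein metrics with full holonomy $U(p,q)$ on
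projective manifolds whose automorphism group is not reductive (Theorem \ref{examples}). These
metrics are explicit, and some of the manifolds are simply connected. Section 6 deals with
surfaces. We settle there the question about non-degenerate Ricci forms for all ruled surfaces of
positive genus, and we classify the surfaces with a non-Einstein indefinite soliton. We do not
settle the remaining case of Petean's problem on ruled surfaces, that of indecomposable bundles
which are not stable.

\section{Pseudo-K\"ahler metrics in the first Chern class}

Let $X$ be a compact connected complex manifold of dimension $n$. A {\bf pseudo-K\"ahler form} is a
closed non-degenerate real $(1,1)$-form $\omega$. It has {\bf signature} $(p,q)$ if it has $p$
positive and $q$ negative eigenvalues, so that the metric has real signature $(2p,2q)$. The Ricci
form of a volume form $V$ is
$$
\Ric V=-\ddb\log V\in 2\pi c_1(X),
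$$
and the Ricci form of $\omega$ is $\rho(\omega)=\Ric|\omega^n|$.

\begin{defin}
A pseudo-K\"ahler form $\omega$ is a {\bf pseudo-K\"ahler--Ricci soliton} if
\begin{equation}\label{sol}
\rho(\omega)=\lambda\omega+\ddb h,
\end{equation}
where $\lambda\in\mathbb{R}$ and $h$ is a real function such that the $(1,0)$-vector field $Z$
defined by $\imath_Z\omega=i\overline{\partial}h$ is holomorphic. It is {\bf
pseudo-K\"ahler--Einstein} if $h$ is constant.
\end{defin}

If $\lambda\neq 0$, we may replace $\omega$ by $\lambda\omega$ and assume that $\lambda=1$. The two
lemmas below are classical. What matters for us is that neither requires positivity.

\begin{lm}\label{AG}
Let $A$ be a Hermitian holomorphic line bundle on $X$ whose curvature is non-degenerate of
signature $(p,q)$. Then, for all large $k$, we have $H^i(X,A^k)\neq 0$ if and only if $i=q$.
\end{lm}
{\it Proof:} By \cite{AG}, $H^i(X,A^k\otimes E)=0$ for $i>q$ and large $k$, where $E$ is any fixed
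holomorphic vector bundle. The same statement for $A^{-1}$ and $E=K_X$, together with Serre
duality, gives the vanishing for $i<q$. The remaining group is non-zero by the Riemann--Roch
theorem, since $c_1(A)^n\neq 0$. {\it q.e.d.}

\medskip

For a holomorphic vector field $Z$ and a volume form $V$, define a complex function $f=f_{Z,V}$ by
$L_ZV=-fV$. A computation in local coordinates and Stokes' theorem give
\begin{equation}\label{pot}
\imath_Z\Ric V=i\overline{\partial}f,\qquad \int_X fV=0.
\end{equation}

\begin{lm}[cf. \cite{Fut,TZ}]\label{inv}
For every entire function $G$, the integral
$$
\int_X G(f_{Z,V})\,(\Ric V)^n
$$
does not depend on $V$.
\end{lm}
{\it Proof:} Put $\omega=\Ric V$. Replacing $V$ by $e^{-s\psi}V$ changes $\omega$ to
$\omega+s\,\ddb\psi$ and $f$ to $f+sZ\psi$. The derivative of the integral at $s=0$ is therefore
$$
\int_X G'(f)(Z\psi)\,\omega^n+n\int_X G(f)\,\ddb\psi\wedge\omega^{n-1}.
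$$
By (\ref{pot}) and integration by parts, the second term equals
$$
n\int_X G'(f)\,\imath_Z\omega\wedge\partial\psi\wedge\omega^{n-1}.
$$
It cancels the first one because $\imath_Z(\partial\psi\wedge\omega^n)=0$. {\it q.e.d.}

\section{Toric bundles with non-degenerate Ricci form}

Let $B=B_1\times\dots\times B_N$, where each $B_j$ is a projective manifold of dimension $n_j\geq 1$
with a K\"ahler--Einstein metric of non-zero scalar curvature. Thus $B_j$ is either a
K\"ahler--Einstein Fano manifold or any manifold with ample canonical bundle. The Ricci form
$\rho_j$ of this metric is positive or negative definite and satisfies
$\Ric|\rho_j^{n_j}|=\rho_j$. Let $n_+$ and $n_-$ be the total dimensions of the factors of the two
kinds.

Let $T=(\mathbb{C}^*)^r$, $r\geq 1$, and let $F$ be a smooth projective toric variety for $T$.
Denote by $v_1,\dots,v_d\in\mathbb{Z}^r$ the primitive generators of the rays of its fan. A
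holomorphic principal $T$-bundle $P\to B$ gives a projective manifold
$$
\pi:X=P\times_TF\to B.
$$
It has invariant divisors $D_1,\dots,D_d$, and
$K_X^{-1}={\cal O}(\sum D_i)\otimes\pi^*K_B^{-1}$. The bundle $P$ determines line bundles $L_m$ on
$B$, $m\in\mathbb{Z}^r$, with $L_{m+m'}=L_m\otimes L_{m'}$. We choose the signs so that the
character $z^m$ is a meromorphic section of $\pi^*L_m^{-1}$ with divisor
$\sum\langle m,v_i\rangle D_i$.

\begin{defin}
The toric bundle $X$ is {\bf admissible} if there are vectors $u_1,\dots,u_N\in\mathbb{Q}^r$ such
that
$$
c_1(L_m)=\sum_j\langle m,u_j\rangle\,c_1(B_j)\quad\mbox{in } H^2(B,\mathbb{R})
$$
for all $m$.
\end{defin}

For example, every $\CP^1$-bundle $\mathbb{P}({\cal O}\oplus L)$ over a curve of genus different
from one is admissible. For an admissible bundle we set
$$
\Delta=\{x\in\mathbb{R}^r:\langle x,v_i\rangle\geq-1,\ i=1,\dots,d\},
$$
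$$
\ell_j(x)=1+\langle x,u_j\rangle,\qquad w(x)=\prod_j\ell_j(x)^{n_j}.
$$
The polytope $\Delta$ is compact and has $0$ in its interior. We do not assume that $F$ is Fano.

For $I\subset\{1,\dots,d\}$, let $\Sigma_I$ be the simplicial complex of those subsets of $I$ whose
vectors $v_i$ span a cone of the fan. We use reduced cohomology with complex coefficients, so that
$\widetilde H^{-1}(\Sigma_\emptyset)=\mathbb{C}$.

\begin{lm}\label{weights}
Let $A={\cal O}(\sum a_iD_i)\otimes\pi^*A_0$, where $a_i\in\mathbb{Z}$ and $A_0$ is a line bundle
on $B$. Put $I(m)=\{i:\langle m,v_i\rangle<-a_i\}$. Then
$$
H^s(X,A)=\bigoplus_{m\in\mathbb{Z}^r}\ \bigoplus_{e\geq 0}\
\widetilde H^{e-1}(\Sigma_{I(m)})\otimes H^{s-e}(B,L_m\otimes A_0).
$$
\end{lm}
{\it Proof:} We work in the algebraic category. The standard affine charts $F_\sigma$ of $F$ give a
cover of $X$ by the open sets $P\times_TF_\sigma$, which are affine over $B$. The direct image of
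$A$ from such a set is the sum of the bundles $L_m\otimes A_0$ over all $m$ with
$\langle m,v_i\rangle\geq-a_i$ for $v_i\in\sigma$. Hence the relative \v{C}ech complex is
$\bigoplus_mC^\bullet_m\otimes L_m\otimes A_0$. Here $C_m^\bullet$ is a complex of vector spaces,
namely the part of weight $m$ of the corresponding \v{C}ech complex on $F$. By Demazure's formula
\cite[Theorem 9.1.3]{CLS}, $H^e(C^\bullet_m)=\widetilde H^{e-1}(\Sigma_{I(m)})$. {\it q.e.d.}

\begin{thm}\label{nondeg}
For an admissible toric bundle $X$ the following conditions are equivalent:

\smallskip
$(i)$ the class $c_1(X)$ contains a pseudo-K\"ahler form;

\smallskip
$(ii)$ $F$ is a Fano manifold and all the functions $\ell_j$ are positive on $\Delta$.

\smallskip
\noindent Every pseudo-K\"ahler form in $c_1(X)$ has signature $(r+n_+,n_-)$.
\end{thm}
{\it Proof:} Suppose that $c_1(X)$ contains a pseudo-K\"ahler form with $q$ negative eigenvalues.
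Non-degeneracy is an open condition, so the same is true of the class
$$
\alpha=\sum_ia_i[D_i]+\sum_jb_j\,\pi^*c_1(B_j)
$$
for all rational $a_i,b_j$ close to $1$. By the $\partial\overline{\partial}$-lemma, Lemma \ref{AG}
applies to the line bundles
$$
{\cal O}\Big(\sum_ika_iD_i\Big)\otimes\bigotimes_j\pi^*K_{B_j}^{-kb_j}
$$
when $k$ is large and divisible.

Let $x\in\mathbb{Q}^r$ be a point at which none of the numbers
$\lambda_j(x)=b_j+\langle x,u_j\rangle$ vanishes. Put
$$
I(x)=\{i:\langle x,v_i\rangle<-a_i\},
$$
and let $\nu(x)$ be the number of negative eigenvalues of the form $\sum\lambda_j(x)\rho_j$.
Consider the summand with $m=kx$ in Lemma \ref{weights}. The line bundle on $B$ that appears there
has a metric with curvature $k\sum\lambda_j(x)\rho_j$. For large $k$ it therefore has non-zero
cohomology in degree $\nu(x)$. Comparing with Lemma \ref{AG} on $X$, we obtain
\begin{equation}\label{key}
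\widetilde H^{e-1}(\Sigma_{I(x)})\neq 0\quad\Longrightarrow\quad e+\nu(x)=q.
\end{equation}
For $x=0$ this gives $q=n_-$, which is the statement about the signature.

First take all $a_i=1$, and choose $b_j<1$ so that the hyperplanes $\{\lambda_j=0\}$ with
$u_j\neq 0$ are pairwise distinct. On $\Delta$ we have $I(x)=\emptyset$, so $\nu(x)=n_-$ by
(\ref{key}). Crossing the $j$-th hyperplane at a generic point changes $\nu$ by $\pm n_j$. Hence no
hyperplane meets the interior of $\Delta$. Since $\lambda_j(0)>0$, we get $\lambda_j\geq 0$ on
$\Delta$, and so $\ell_j\geq 1-b_j>0$ there.

Next take all $b_j=1$, and choose generic $a_i$ close to $1$. The polytope
$$
\Delta_a=\{x:\langle x,v_i\rangle\geq-a_i,\ i=1,\dots,d\}
$$
is close to $\Delta$, so the $\ell_j$ are positive and $\nu=n_-$ in a neighbourhood of it. At a
vertex $x_0$ of $\Delta_a$ exactly $r$ of the inequalities are equalities. Let $I_0$ be the set of
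their indices. The vectors $v_i$, $i\in I_0$, are linearly independent, so every subset $I\subset
I_0$ is equal to $I(x)$ for some rational $x$ near $x_0$. By (\ref{key}), $\Sigma_I$ has no reduced
cohomology in non-negative degrees.

Suppose that $I_0$ does not span a cone of the fan of $F$, and let $I\subset I_0$ be a minimal
subset with this property. Then $|I|\geq 2$ and $\Sigma_I$ is the boundary of a simplex, that is, a
sphere of dimension $|I|-2$. This is a contradiction. Thus every maximal cone of the normal fan of
$\Delta_a$ belongs to the fan of $F$. Both fans are complete, so they coincide, and $\sum a_iD_i$
is ample on $F$. This holds for a dense set of $a$ near $(1,\dots,1)$. The ample cone is convex,
hence $\sum D_i$ is ample on $F$. This proves $(ii)$.

Conversely, assume $(ii)$. Give the bundles $L_m$ Hermitian metrics that are multiplicative in $m$
and have curvature $\sum_j\langle m,u_j\rangle\rho_j$. On $X\setminus\bigcup D_i$ define
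$t=(t_1,\dots,t_r)$ by $\langle m,t\rangle=\log|z^m|^2$. Then
$$
\ddb t=\sum_ju_j\rho_j.
$$
Choose a volume form on $F$ that is invariant under the compact torus and has positive Ricci form.
On the open orbit it can be written as
$$
e^{-\varphi}\prod_k\frac{i\,dz_k\wedge d\overline{z}_k}{|z_k|^2},
$$
where $\varphi$ is a strictly convex function of the variables $\log|z_k|^2$. The gradient
$\nabla\varphi$ is a diffeomorphism from $\mathbb{R}^r$ onto the interior of $\Delta$, and it
extends to the moment map $F\to\Delta$. The function $e^\varphi\det D^2\varphi$ extends to a smooth
positive function on $F$.

The Hermitian metrics reduce the structure group of $X$ to the compact torus. So these invariant
objects extend smoothly to $X$, and
$$
V=e^{-\varphi(t)}\prod_k(i\,\partial t_k\wedge\overline{\partial}t_k)\wedge\prod_j|\rho_j^{n_j}|
$$
is a smooth volume form on $X$. Its Ricci form is
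\begin{equation}\label{omega}
\omega=\sum_j\rho_j+\ddb\varphi(t)
=\sum_j\ell_j(\nabla\varphi)\rho_j+\sum_{k,l}\varphi_{kl}\,i\,\partial t_k\wedge\overline{\partial}t_l.
\end{equation}
Consequently
\begin{equation}\label{vol}
\omega^n=c\;w(\nabla\varphi)\,e^{\varphi}\det(D^2\varphi)\,V
\end{equation}
for a constant $c\neq 0$. The right-hand side vanishes nowhere on $X$, so $\omega$ is
non-degenerate. {\it q.e.d.}

\section{Einstein metrics and solitons}

We shall use the following result. It is due to Wang and Zhu \cite{WZ} for exponential weights. For
general weights see Berman and Berndtsson \cite{BB}, and Han and Li \cite{HL} for smoothness on $F$;
see also \cite{AJL}.

\begin{thm}\label{weighted}
Let $F$ be a toric Fano manifold with anti-canonical polytope $\Delta$, and let $v$ be a smooth
positive function on $\Delta$ with $\int_\Delta x\,v(x)\,dx=0$. Then $F$ has an invariant volume
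form with positive Ricci form whose function $\varphi$ satisfies
$$
v(\nabla\varphi)\det D^2\varphi=e^{-\varphi}.
$$
\end{thm}

We can now prove our main result.

\begin{thm}\label{main}
Let $X$ be an admissible toric bundle.

\smallskip
$(i)$ $X$ carries a pseudo-K\"ahler--Ricci soliton if and only if $F$ is Fano and all the functions
$\ell_j$ are positive on $\Delta$.

\smallskip
$(ii)$ $X$ carries a pseudo-K\"ahler--Einstein metric if and only if these conditions hold and
\begin{equation}\label{bar}
\int_\Delta x\,w(x)\,dx=0.
\end{equation}

\noindent In both cases $\lambda\neq 0$, and $\lambda\omega$ has signature $(r+n_+,n_-)$.
\end{thm}
{\it Proof:} Equation (\ref{sol}) gives $2\pi c_1(X)=\lambda[\omega]$. The class $c_1(X)$ is
non-zero on a fibre, so $\lambda\neq 0$. Theorem \ref{nondeg} now gives the necessity in $(i)$ and
the signature.

Assume the conditions in $(i)$. For $\xi\in\mathbb{C}^r$ let $Z_\xi=\sum\xi_kz_k\partial/\partial
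z_k$ be the corresponding vertical holomorphic vector field. For the volume form $V$ constructed in
the proof of Theorem \ref{nondeg} we have $f_{Z_\xi,V}=\langle\nabla\varphi,\xi\rangle$. Integrate
(\ref{vol}) using $x=\nabla\varphi(t)$ as a variable. By Lemma \ref{inv} we get, for {\it every}
volume form $V'$ on $X$,
\begin{equation}\label{DH}
\int_XG(f_{Z_\xi,V'})\,(\Ric V')^n=C\int_\Delta G(\langle x,\xi\rangle)\,w(x)\,dx,
\end{equation}
where $C\neq 0$ is a constant.

Let $\omega'$ be any pseudo-K\"ahler--Einstein form on $X$, normalized so that $\lambda=1$, and put
$V'=|\omega'^n|$. Then $(\Ric V')^n=\pm V'$. By (\ref{pot}), the left-hand side of (\ref{DH})
vanishes for $G(s)=s$ and every $\xi$. This proves (\ref{bar}).

It remains to prove existence. The function
$$
\xi\mapsto\int_\Delta e^{\langle x,\xi\rangle}w(x)\,dx
$$
is strictly convex and proper on $\mathbb{R}^r$, because $w>0$ and $0$ is an interior point of
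$\Delta$. Let $\xi$ be its unique critical point. It is zero precisely when (\ref{bar}) holds. Apply
Theorem \ref{weighted} to the weight $v=e^{\langle x,\xi\rangle}w$, and define $V$ and $\omega$ by
means of the resulting function $\varphi$. With $h=\langle\nabla\varphi,\xi\rangle$, identity
(\ref{vol}) becomes $\omega^n=c\,e^{-h}V$. Hence
$$
\rho(\omega)=\omega+\ddb h.
$$
By (\ref{pot}), $\imath_{Z_\xi}\omega=i\overline{\partial}h$. So $\omega$ is a soliton, and it is
Einstein if $\xi=0$. {\it q.e.d.}

\begin{cor}
Every toric Fano manifold is the fibre of a toric bundle over a product of curves whose total space
has an indefinite K\"ahler--Einstein metric.
\end{cor}
{\it Proof:} Choose $\xi\in\mathbb{R}^r$ with $\int_\Delta x\,e^{\langle x,\xi\rangle}dx=0$. For a
large integer $k$ and a rational vector $u$ with $ku$ close to $\xi$, the polynomial
$w_0=(1+\langle x,u\rangle)^k$ is uniformly close to $e^{\langle x,\xi\rangle}$ on $\Delta$. The
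equation
$$
\int_\Delta x\,(1+\langle x,u'\rangle)\,w_0(x)\,dx=0
$$
is a linear system for $u'$ with rational coefficients. Its matrix is uniformly positive definite
and its constant term is small. So $u'$ is rational and small, and both $1+\langle x,u\rangle$ and
$1+\langle x,u'\rangle$ are positive on $\Delta$. Take $k+1$ curves of a genus $g\geq 2$ for which
$(2g-2)u$ and $(2g-2)u'$ are integral. Line bundles of suitable degrees on these curves define an
admissible bundle with $u_1=\dots=u_k=u$ and $u_{k+1}=u'$. Theorem \ref{main} applies to it. {\it
q.e.d.}

\section{Einstein metrics with non-reductive automorphism group}

Let now $F=\CP^1$, so that $X=\mathbb{P}({\cal O}\oplus L)$ with $c_1(L)=\sum u_jc_1(B_j)$ and
$\Delta=[-1,1]$. The conditions of Theorem \ref{main}$(ii)$ read
\begin{equation}\label{one}
|u_j|<1,\qquad\int_{-1}^1x\prod_j(1+u_jx)^{n_j}\,dx=0.
\end{equation}
In this case Theorem \ref{weighted} is not needed. As in \cite{KS}, set
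$$
\Theta(x)=\frac{1}{w(x)}\int_x^1s\,w(s)\,ds.
$$
This function is positive on $(-1,1)$, with $\Theta(\pm1)=0$ and $\Theta'(\pm1)=\mp1$. These are
the standard conditions under which the solution of $\varphi''=\Theta(\varphi')$ defines a smooth
metric on $\CP^1$. Moreover, the identity $(w\Theta)'=-xw$ shows that
$w(\varphi')\varphi''e^{\varphi}$ is constant. So the Einstein form is
\begin{equation}\label{explicit}
\omega=\sum_j(1+u_jx)\rho_j+\Theta(x)\,i\,\partial t\wedge\overline{\partial}t,\qquad x=\varphi'(t).
\end{equation}

\begin{lm}\label{hol}
Assume (\ref{one}).

\smallskip
$(i)$ If all $u_j\neq 0$, then the holonomy group of (\ref{explicit}) is $U(1+n_+,n_-)$.

\smallskip
$(ii)$ If $L$ is ample and $H^0(B,L)\neq 0$, then $\mathrm{Aut}^0(X)$ has a non-trivial connected
normal unipotent subgroup. In particular, it is not reductive.
\end{lm}
{\it Proof:} $(i)$ The section $S=\{x=-1\}$ is a component of the fixed set of the isometric circle
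action. It is therefore non-degenerate and totally geodesic. The metric of its normal bundle
${\cal N}$ is a constant multiple of the metric of $L$ or $L^{-1}$. So the curvature of ${\cal N}$
is $\pm\sum u_j\rho_j$, which is non-degenerate.

Fix a point of $S$, a non-zero normal $(1,0)$-vector $E$, and tangent $(1,0)$-vectors $Y,Y'$. The
circle rotates $E$ and fixes $Y$ and $Y'$. Invariance of the curvature tensor implies that the
endomorphism $R(E,\overline Y)$ of $T^{1,0}X$ kills $E$ and maps $T^{1,0}S$ to ${\cal N}$. By the
K\"ahler symmetry,
$$
R(E,\overline Y,Y',\overline E)=R(Y',\overline Y,E,\overline E),
$$
and the right-hand side is given by the curvature of ${\cal N}$. Hence the endomorphisms
$R(E,\overline Y)$ span $\mathrm{Hom}(T^{1,0}S,{\cal N})$. In the same way the endomorphisms
$R(Y,\overline E)$ span $\mathrm{Hom}({\cal N},T^{1,0}S)$. These two spaces generate
$\mathfrak{sl}(T^{1,0}X)$. Since the Ricci form is non-zero, the complexified holonomy algebra is
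$\mathfrak{gl}(T^{1,0}X)$.

$(ii)$ By Blanchard's lemma, $\mathrm{Aut}^0(X)$ acts on $B$. Since $H^0(B,L^{-1})=0$, the identity
component of the kernel of this action is $\mathbb{C}^*\ltimes H^0(B,L)$. Its unipotent radical
$H^0(B,L)$ is normal in $\mathrm{Aut}^0(X)$. {\it q.e.d.}

\medskip

\noindent{\bf Example 1.} Let $C$ be a curve of genus $g\geq 2$, let $L_C$ be a line bundle of
degree $g-1$ on $C$, and take $B=\CP^1\times C$ and $L={\cal O}(1)\boxtimes L_C$. Then $u_1=1/2$
and $u_2=-1/2$. The weight $w=1-x^2/4$ is even, so (\ref{one}) holds. We get an Einstein metric of
signature $(2,1)$ with
$$
\Theta(x)=\frac{(1-x^2)(7-x^2)}{4(4-x^2)}.
$$
The automorphism group is non-reductive as soon as $L_C$ has a section. On a hyperelliptic curve one
can arrange $2h^0(L_C)\geq g$, so the unipotent subgroup can have arbitrarily large dimension.

\medskip

\noindent{\bf Example 2.} Let $Y\subset\CP^{m+1}$ be a smooth hypersurface of degree $2m+3$, so that
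$K_Y={\cal O}(m+1)$. Take $B=\CP^m\times Y$ and $L={\cal O}(1)\boxtimes{\cal O}(1)$. Then
$u_1=-u_2=1/(m+1)$, and $w$ is again even. The metric has signature $(m+1,m)$, and $X$ is simply
connected for $m\geq 2$.

\medskip

\noindent{\bf Example 3.} Let $p\geq 2$ and $q\geq 1$. For a small rational $\varepsilon>0$ put
$$
w_0(x)=\Big(1+\frac{x}{p}\Big)^{p-1}(1-\varepsilon x)^{q-1},\qquad
b=\frac{\int_{-1}^1x\,w_0\,dx}{\int_{-1}^1x^2w_0\,dx}.
$$
The number $b$ is rational, and it is positive when $\varepsilon$ is small. We claim that $b<1$. The
function $w_0e^{-x}$ is non-increasing on $[-1,1]$ and equals $1$ at $0$, while $x(1-x)$ has the
sign of $x$. Hence
$$
\int_{-1}^1x(1-x)\,w_0\,dx\leq\int_{-1}^1x(1-x)\,e^x\,dx=\frac{7}{e}-e<0,
$$
which proves the claim.

Choose a curve $C$ of genus $g\geq 2$ such that $(2g-2)\varepsilon$ and $(2g-2)b$ are integers, and
let $B=\CP^{p-1}\times C^q$. Let $L$ be the exterior product of ${\cal O}(1)$, of $q-1$ effective
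line bundles of degree $(2g-2)\varepsilon$, and of one effective line bundle of degree $(2g-2)b$.
Then $L$ is ample and has a section. The weight is $w=(1-bx)w_0$, so (\ref{one}) holds by the choice
of $b$. The resulting metric has signature $(p,q)$.

\medskip

Changing the sign of a metric interchanges $p$ and $q$. Together with Lemma \ref{hol}, these
examples therefore give:

\begin{thm}\label{examples}
For all $p,q\geq 1$ with $(p,q)\neq(1,1)$ there is a projective manifold with non-reductive
automorphism group that carries a pseudo-K\"ahler--Einstein metric of signature $(p,q)$, with
non-zero Einstein constant and holonomy $U(p,q)$. If $|p-q|=1$ and $p,q\geq 2$, the manifold can be
chosen simply connected.
\end{thm}

\noindent{\bf Remark 1.} The difference from the definite case is visible in (\ref{one}). Suppose
that $L$ is ample. If $B$ is Fano, all $u_j$ are positive, so $w$ is increasing and the integral
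cannot vanish. A factor with ample canonical bundle contributes a negative $u_j$, and this can
restore the balance.

\section{The four-dimensional case}

By a ruled surface we mean a surface $X=\mathbb{P}(E)$, where $E$ is a holomorphic bundle of rank
two over a curve of genus $g$. If $E={\cal O}\oplus L$ and $g\geq 2$, then $X$ is admissible with
$u_1=\deg L/(2-2g)$. For surfaces, Theorem \ref{nondeg} extends to bundles that do not split.

\begin{prop}\label{ruled}
A ruled surface of genus $g\geq 1$ has a volume form with non-degenerate Ricci form if and only if
$g\geq 2$ and every section $S$ satisfies $S^2>2-2g$.
\end{prop}
{\it Proof:} Suppose that such a volume form exists. Since $c_1^2=8(1-g)$, we must have $g\geq 2$,
and the Ricci form has signature $(1,1)$. For a section $S$, the anti-canonical class is numerically
equivalent to $2S+(2-2g-S^2)\Phi$, where $\Phi$ is a fibre. If $S^2\leq 2-2g$, this divisor is
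effective. Adding a small rational multiple of an ample class, we obtain a big class that still
contains a form of signature $(1,1)$. This contradicts Lemma \ref{AG}.

Conversely, if $E$ is stable, then it is projectively flat and unitary \cite{NS}. The locally
symmetric K\"ahler metric on $X$ then has non-degenerate Ricci form. Otherwise $E$ is, up to a twist,
an extension of ${\cal O}$ by a line bundle $L$ with $\deg L\geq 0$. The corresponding section has
$S^2=-\deg L$, so $\deg L<2g-2$. Scaling the extension class gives a family whose central fibre is
$\mathbb{P}({\cal O}\oplus L)$ and whose other fibres are isomorphic to $X$. The central fibre has a
volume form with non-degenerate Ricci form by Theorem \ref{nondeg}. Any smooth extension of this
volume form has the same property on the nearby fibres. {\it q.e.d.}

\medskip

\noindent{\bf Remark 2.} By Lemma \ref{AG}, the surfaces in Proposition \ref{ruled} have no non-zero
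anti-canonical section. So the construction proposed in \cite[Remark 1]{DGMY}, which was tested there
on a special class of metrics, cannot be carried out with any Hermitian metric on $K_X^{-1}$.

\begin{thm}
A compact complex surface carries a non-Einstein pseudo-K\"ahler--Ricci soliton of signature $(1,1)$
if and only if it is a ruled surface $\mathbb{P}({\cal O}\oplus L)$ of genus $g\geq 2$ with
$0<\deg L<2g-2$.
\end{thm}
{\it Proof:} On these surfaces $0<|u_1|<1$. Theorem \ref{main} gives a soliton, and it is not
Einstein because (\ref{bar}) fails.

Conversely, let $\omega$ satisfy (\ref{sol}) with $h$ non-constant. Then $Z$ is a non-zero
holomorphic vector field that vanishes at the extrema of $h$. By \cite{Pet}, a compact complex
surface with an indefinite K\"ahler metric is ruled, or is minimal of non-negative Kodaira dimension,
or is of class $VII_0$ with $b_2>0$ and has no global spherical shell. In the second case a non-zero
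holomorphic vector field has no zeros \cite{CHK}. In the third case there is no such field at all
\cite{DOT}. So $X=\mathbb{P}(E)$. In particular $c_1\neq 0$, and we may assume that $\lambda=1$. Then
$c_1^2<0$, so $g\geq 2$.

It follows that $Z$ is vertical and comes from a trace-free endomorphism of $E$, whose determinant
is constant. If this endomorphism were nilpotent, the zero set of $Z$ would consist of a section and
finitely many fibres, and would be connected. The real function $h$ has vanishing differential along
this set and attains both of its extrema there, so it would be constant. Hence the endomorphism has
distinct eigenvalues. Thus $X=\mathbb{P}({\cal O}\oplus L)$ with $\deg L\geq 0$, and $Z=Z_\xi$ for
some $\xi\neq 0$. Theorem \ref{nondeg} gives $\deg L<2g-2$.

It remains to exclude $\deg L=0$. The volume form $V'=e^h|\omega^2|$ has $\Ric V'=\omega$. So, by
(\ref{pot}), $f=f_{Z,V'}$ differs from $h$ by a constant. On the two fixed sections $f$ takes the
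values $\pm\xi$, hence $\xi$ is real. The identity $\int_XfV'=0$ gives $\int_Xfe^f\omega^2=0$, and
(\ref{DH}) turns this into
$$
\xi\int_{-1}^1x\,e^{\xi x}(1+u_1x)\,dx=0.
$$
For $u_1=0$ this is impossible with real $\xi\neq 0$. {\it q.e.d.}

\end{document}
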